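\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\newword}[1]{\emph{\textbf{#1}}}
\newcommand{\wt}{\mathbf{wt}}
\newcommand{\KD}{\mathrm{KD}}
\newcommand{\kohnert}{\mathfrak{K}}
\newcommand{\key}{\kappa}
\newcommand{\fSchur}{\mathcal{S}^{\mathrm{flag}}}
\newcommand{\ch}{\mathrm{char}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LZ}{\Lambda_{\ZZ}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}

\begin{document}

\title{Kohnert bases for flagged Schur modules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Kohnert's rule assigns a polynomial to every diagram. Armon, Assaf, Bowling and Ehrhard proved that for northwest diagrams this polynomial is the character of the flagged Schur module. We compare the two for all diagrams. The products of minors indexed by Kohnert diagrams are always linearly independent, over every field, so the Kohnert polynomial is a coefficientwise lower bound for the character. They form a basis, and the bound is attained, if and only if the diagram avoids two patterns, each occupying two columns. This class of diagrams properly contains the northwest diagrams. We also construct, for every prime $p$, a diagram whose flagged Schur module has smaller dimension in characteristic $p$ than in characteristic zero. Hence no extension of the rule to all diagrams can be valid over every field.
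\end{abstract}

\maketitle

%
\section{Introduction}
%
\label{sec:introduction}

A diagram $D$ is a finite set of cells in the plane. Each column of $D$ selects a set of columns of a generic upper triangular matrix, and the products of one maximal minor from each selection span the \emph{flagged Schur module} $\fSchur_D$. Demazure characters \cite{Dem74} and Schubert polynomials \cite{KP04} are among the characters of these modules. For \%-avoiding diagrams, a class containing the northwest diagrams, Magyar \cite{Mag98b} gave a recurrence for the character, Reiner and Shimozono \cite{RS98} expanded it positively into Demazure characters, and Lakshmibai and Magyar \cite{LM98} constructed a basis of standard monomials. More recently, Anderson \cite{And24} found a recurrence for a different class of diagrams.

Kohnert \cite{Koh91} computed Demazure characters by pushing the cells of a diagram upward. Assaf and Searles \cite{AS22} applied his moves to an arbitrary diagram $D$, obtaining a set $\KD(D)$ of \emph{Kohnert diagrams} with generating function $\kohnert_D$. Armon, Assaf, Bowling and Ehrhard \cite{AABE23} used Magyar's recurrence and Assaf's crystal \cite{Ass22b} to prove that $\kohnert_D=\ch(\fSchur_D)$ when $D$ is northwest. They also proved that equality fails for every other \%-avoiding diagram. This converse does not extend to all diagrams: equality holds for $\{(2,1),(1,2)\}$, which is not northwest. Their work leaves open how the two polynomials compare in general, exactly when they agree, and whether Kohnert diagrams index a basis of the module.

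In this paper we answer all three questions. A Kohnert diagram $T$ determines a product of minors $\Delta_T$. We prove that for \emph{every} diagram $D$ these products are linearly independent over every field, so that
\[ \kohnert_D \leq \ch(\fSchur_D) \]
coefficient by coefficient. We then prove that they span, and so equality holds, if and only if $D$ is \emph{weakly northwest}. This means that whenever $i<j$ and $k<l$, with $(j,k),(i,l)\in D$ and $(i,k)\notin D$, the position $(j,l)$ is empty and column $k$ is full above row $i$. In that case the products form a basis over $\ZZ$. These statements are collected in Theorem~\ref{thm:main}.

The paper is organized in four further sections. Section~\ref{sec:modules} defines the modules, the polynomials and the weakly northwest diagrams. Section~\ref{sec:words} encodes Kohnert diagrams by nested words. There we prove linear independence, using the method of successive restriction from standard monomial theory (compare \cite{LM98}), and we give a procedure for extending a word to one more column. Section~\ref{sec:straightening} shows that when this procedure fails for a weakly northwest diagram, the corresponding product of minors can be straightened. Section~\ref{sec:rule} completes the classification and examines its limits.

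Both theorems of \cite{AABE23} are special cases of the classification, and our proof uses neither of them, nor crystals, nor any vanishing theorem. For northwest diagrams the existence of some basis of products of minors is due to \cite{LM98}; the new point there is that Kohnert diagrams index one. Together with \cite{KP04}, this gives another proof of Kohnert's rule for Schubert polynomials \cite{Win02,Ass22a}. Weakly northwest diagrams also have characters that are not nonnegative sums of Demazure characters, so the classification could not have come from a Demazure crystal structure on $\KD(D)$.

One might hope to repair the rule so that it covers every diagram. We show in Theorem~\ref{thm:torsion} that this cannot be done uniformly in the field: for each prime $p$, some flagged Schur module has smaller dimension in characteristic $p$ than in characteristic zero. Magyar \cite{Mag98a} observed that the Schur modules of northwest diagrams commute with change of field, and we know of no earlier diagram for which this fails. Finding a rule for all diagrams in characteristic zero alone remains open.

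%
\section{Modules and diagrams}
%
\label{sec:modules}

We begin by fixing notation and introducing the class of diagrams in the classification.

\subsection{Flagged Schur modules}

Write $[n]=\{1,\ldots,n\}$; all intervals are intervals of integers. A \newword{diagram} is a subset $D\subseteq[n]\times[N]$, drawn in matrix coordinates with row $1$ at the top. We identify $D$ with its sequence of columns $(D_1,\ldots,D_N)$, where $D_c=\{r \mid (r,c)\in D\}$. The \newword{weight} $\wt(D)$ lists the numbers of cells in the rows.

For $P\subseteq[n]$ and $1\leq t\leq n+1$, put
\[ |P|_t = |P\cap[t,n]|. \]
Write $R\preceq P$ if $|R|_t\leq|P|_t$ for all $t$. When $|R|=|P|$, this says that the $i$th smallest element of $R$ is at most the $i$th smallest element of $P$ for every $i$.

Let $Z=(z_{i,a})$ be the generic upper triangular $n\times n$ matrix, and let $(R\mid A)$ denote its minor in rows $R$ and columns $A$, where $|R|=|A|$. Over any field, this minor is nonzero if and only if $R\preceq A$.

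\begin{definition}
  Let $\Bbbk$ be a field or $\ZZ$. For each diagram $T$ with the same column sizes as $D$, set
  \[ \Delta_T=\prod_{c=1}^N (T_c\mid D_c). \]
  The \newword{flagged Schur module} $\fSchur_D(\Bbbk)$ is the $\Bbbk$-span of these products in the polynomial ring $\Bbbk[Z]$.
\end{definition}

Give $z_{i,a}$ the weight $x_i$, so that $\Delta_T$ has weight $x^{\wt(T)}$. For a field $\Bbbk$, the \newword{character} $\ch(\fSchur_D(\Bbbk))$ is the generating function for the dimensions of the weight spaces. For $\Bbbk=\mathbb{C}$ these are the module and the character studied in \cite{AABE23}.

We order diagrams with the same column sizes lexicographically: $S<T$ if $S_c\prec T_c$ for the first column $c$ in which they differ. This is a partial order.

\subsection{Kohnert polynomials}

\begin{definition}[\cite{Koh91,AS22}]
  A \newword{Kohnert move} takes a cell that is rightmost in its row and moves it to the nearest empty position above it in its column, provided there is one. The set of diagrams reachable from $D$ by such moves, including $D$, is $\KD(D)$. The \newword{Kohnert polynomial} is $\kohnert_D=\sum_{T\in\KD(D)}x^{\wt(T)}$.
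\end{definition}

A \newword{violation} in $D$ is a choice of rows $i<j$ and columns $k<l$ such that $(j,k),(i,l)\in D$ and $(i,k)\notin D$. A diagram is \newword{northwest} if it has no violation, and \newword{\%-avoiding} if $(j,l)\in D$ for every violation. We state the result that we generalize, although we shall not use it.

\begin{theorem}[\cite{AABE23}]\label{thm:AABE}
  If $D$ is \%-avoiding, then $\kohnert_D=\ch(\fSchur_D(\mathbb{C}))$ if and only if $D$ is northwest.
\end{theorem}

\subsection{Weakly northwest diagrams}

\begin{definition}\label{def:weak}
  A diagram $D$ is \newword{weakly northwest} if every violation satisfies $(j,l)\notin D$ and $(h,k)\in D$ for all $h<i$.
\end{definition}

Equivalently, $D$ avoids the two patterns in Fig.~\ref{fig:patterns}. A diagram is northwest exactly when it is both \%-avoiding and weakly northwest.

\begin{figure}[ht]
\[
\begin{array}{c|cc} & k & l\\ \hline i & \circ & \bullet\\ j & \bullet & \bullet \end{array}
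\hspace{5em}
\begin{array}{c|cc} & k & l\\ \hline h & \circ & \ast\\ i & \circ & \bullet\\ j & \bullet & \circ \end{array}
\]
\caption{\label{fig:patterns}The forbidden patterns. Here $\bullet$ is a cell, $\circ$ is an empty position, and $\ast$ may be either. Rows and columns need not be adjacent.}
\end{figure}

For example, $D=(\{1,3\},\{2\})$ is weakly northwest. It has four Kohnert diagrams, and in terms of the Demazure characters $\key_{\mathbf{a}}$ we have
\[ \kohnert_D=x_1(x_2+x_3)(x_1+x_2)=\key_{(1,2,0)}+\key_{(2,0,1)}+\key_{(1,1,1)}-\key_{(2,1,0)}. \]
By the positivity theorem of \cite{RS98}, this is not the character of any \%-avoiding diagram.

It is convenient to restate the definition in terms of columns. For $A\subseteq[n]$, let $g(A)$ be the least positive integer not in $A$, let $m(A)=\max A$ with $m(\varnothing)=0$, and put
\[ J(A)=\{r \mid g(A)<r\leq m(A)\}. \]
Say that $P$ \newword{may follow} $A$ if
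\[ P\cap[m(A)]\subseteq A \qquad\text{or}\qquad P\cap J(A)=\varnothing. \]
If $P$ may follow $A$, then so may every subset of $P$.

\begin{lemma}\label{lem:follow}
  A diagram $D$ is weakly northwest if and only if $D_l$ may follow $D_k$ for all $k<l$.
\end{lemma}

\begin{proof}
  Put $A=D_k$ and $P=D_l$. A violation in these columns is a pair $i<j$ with $i\in P\setminus A$ and $j\in A$. Definition~\ref{def:weak} requires that $i=g(A)$ and $j\notin P$. If $P\cap[m(A)]\subseteq A$, there is no violation. If $P\cap J(A)=\varnothing$, every violation has $i=g(A)$ and $j\in J(A)$, so it meets the requirement.

  Conversely, suppose every violation meets the requirement and $P\cap[m(A)]\not\subseteq A$. Each element of $(P\cap[m(A)])\setminus A$ forms a violation with $j=m(A)$, so it equals $g(A)$. Thus $g(A)\in P$ and $P\cap J(A)\subseteq A$. Any $j\in P\cap J(A)$ would now form a violation with $i=g(A)$ and $j\in P$. Hence $P\cap J(A)=\varnothing$.
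\end{proof}

%
\section{Kohnert words}
%
\label{sec:words}

In this section we describe Kohnert diagrams by an action of words on single columns. All of the results here hold for arbitrary diagrams.

\subsection{Words acting on columns}

\begin{definition}
  For $P\subseteq[n]$ and $r\in[n]$, define $P\cdot r$ as follows. If $r\notin P$, then $P\cdot r=P$. If $r\in P$, replace $r$ by the largest element of $[r]\setminus P$; if there is no such element, delete $r$. For a word $w=r_1\cdots r_\ell$, put $P\cdot w=(\cdots(P\cdot r_1)\cdots)\cdot r_\ell$.
\end{definition}

On the complement of $P$ this is Schensted column insertion with the alphabet reversed, the action studied by Abram and Reutenauer \cite{AR22}. Formula \eqref{e:chain} below is a form of Schensted's theorem on monotone subsequences \cite{Sch61}.

A \newword{$t$-chain} in $w$ is a nonempty subword, not necessarily consecutive, of the form $r_1>\cdots>r_\ell\geq t$. Its \newword{cost} for $P$ is $|P|_{r_1+1}+r_1+1-t-\ell$.

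\begin{lemma}\label{lem:action}
  Let $P,R\subseteq[n]$.
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item We have $r\notin P\cdot r$ and $P\cdot r\preceq P$. If $R\preceq P$, then $R\cdot r\preceq P\cdot r$; in particular, if also $r\notin R$, then $R\preceq P\cdot r$.
  \item If $R\subseteq P$, then $R\cdot w\subseteq P\cdot w$.
  \item If $w$ is a subword of $w'$, then $P\cdot w'\preceq P\cdot w$.
  \item For every $t$,
  \begin{equation}\label{e:chain}
    |P\cdot w|_t=\min\bigl(\{|P|_t\}\cup\{\text{costs for $P$ of the $t$-chains in $w$}\}\bigr).
  \end{equation}
  \end{enumerate}
\end{lemma}

\begin{proof}
  Directly from the definition,
  \begin{equation}\label{e:letter}
    |P\cdot r|_t=\begin{cases} |P|_t & \text{if } t>r,\\ \min(|P|_t,\ |P|_{r+1}+r-t) & \text{if } t\leq r.\end{cases}
  \end{equation}
  This gives (a), and (c) follows from (a). For (b), consider one letter $r$. If $r\notin R$, then $R\subseteq P\setminus\{r\}\subseteq P\cdot r$. If $r\in R$, then the element replacing $r$ in $R$, when it exists, either lies in $P\setminus\{r\}$ or also replaces $r$ in $P$. For (d), write $w=vr$ and apply \eqref{e:letter} to $P\cdot v$. By induction, $|P\cdot v|_t$ accounts for $|P|_t$ and the $t$-chains in $v$. When $t\leq r$, the term $|P\cdot v|_{r+1}+r-t$ is the least cost of a $t$-chain ending in the final letter.
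\end{proof}

For nonempty $P$, write $P^-=P\setminus\{\max P\}$. By \eqref{e:chain}, the difference $|P\cdot w|_t-|P^-\cdot w|_t$ is $0$ or $1$. We call $(P,t)$ \newword{tight} for $w$ if it is $0$.

\begin{lemma}\label{lem:tight}
  Suppose that $(P,t)$ is tight for $w$ and that $b=\max P\geq t$.
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item The minimum in \eqref{e:chain} is attained by a $t$-chain whose first letter is at least $b$.
  \item If $\max Q=b$ and $P^-\preceq Q^-$, then $(Q,t)$ is tight for $w$ and $|Q\cdot w|_t=|P\cdot w|_t$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Every term of \eqref{e:chain} other than those in (a) drops by one when $b$ is removed from $P$. This proves (a). The chain found in (a) has the same cost for $Q$ as for $P$, so
  \[ |P\cdot w|_t=|P^-\cdot w|_t\leq|Q^-\cdot w|_t\leq|Q\cdot w|_t\leq|P\cdot w|_t. \qedhere \]
\end{proof}

\begin{lemma}\label{lem:nest}
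  Let $T$ have the same column sizes as $D$. Then $T\in\KD(D)$ if and only if there are words $w_1,\ldots,w_N$, each a subword of the next, such that $T_c=D_c\cdot w_c$ for all $c$.
\end{lemma}

\begin{proof}
  Given a sequence of Kohnert moves from $D$ to $T$, let $w_c$ list the starting rows of the moves made in columns $1,\ldots,c$. When a move is made from row $r$ in a column left of $c$, column $c$ has no cell in row $r$, so this letter fixes column $c$. Hence $T_c=D_c\cdot w_c$.

  Conversely, embed each word in the next, and label each letter of $w_N$ by the first $c$ for which it belongs to $w_c$. Read $w_N$ from left to right. For a letter $r$ with label $c$, apply $r$ to columns $N,N-1,\ldots,c$ in this order. No cell is ever deleted, since $|T_j|=|D_j|$ for all $j$. Each application therefore does nothing or is a Kohnert move, and the final diagram is $T$.
\end{proof}

\subsection{Linear independence}

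Let $\epsilon_r$ be the identity matrix with its $r$th diagonal entry replaced by $0$. For a word $w=r_1\cdots r_\ell$, put
\[ Z_w=Z^{(\ell)}\epsilon_{r_\ell}Z^{(\ell-1)}\cdots Z^{(1)}\epsilon_{r_1}Z^{(0)}, \]
where the $Z^{(i)}$ are generic upper triangular matrices in disjoint sets of variables. If $w$ is a subword of $w'$, then $Z_{w'}$ is obtained from $Z_w$ by substituting upper triangular matrices for the $Z^{(i)}$. So a polynomial that vanishes at $Z_w$ also vanishes at $Z_{w'}$.

\begin{lemma}\label{lem:minor}
  Over any field, the minor $(R\mid A)$ is nonzero at $Z_w$ if and only if $R\preceq A\cdot w$.
\end{lemma}

\begin{proof}
  This is known for the empty word. For $w=vr$ of length $\ell$, the Cauchy--Binet formula gives
  \[ (R\mid A)(Z_w)=\sum_{S\not\ni r}(R\mid S)(Z^{(\ell)})\,(S\mid A)(Z_v). \]
  Distinct summands have distinct multidegrees in the columns of $Z^{(\ell)}$, so they cannot cancel. By induction, the sum is nonzero if and only if some $S$ of size $|A|$ satisfies $r\notin S$ and $R\preceq S\preceq A\cdot v$. By Lemma~\ref{lem:action}(a), such an $S$ gives $R\preceq A\cdot w$. Conversely, if $R\preceq A\cdot w$, we may take $S=A\cdot w$.
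\end{proof}

\begin{theorem}\label{thm:independent}
  Let $D$ be any diagram, and let $\sum_S a_S\Delta_S=0$ be a relation over a field. If $T$ is minimal among the diagrams with $a_T\neq0$, then $T\notin\KD(D)$. In particular, the $\Delta_T$ with $T\in\KD(D)$ are linearly independent over every field.
\end{theorem}

\begin{proof}
  Suppose $T\in\KD(D)$. Take $w_1,\ldots,w_N$ as in Lemma~\ref{lem:nest}, and let $w_0$ be empty. Define
  \[ f_c=\sum_{S\,:\,S_1=T_1,\ldots,S_c=T_c}a_S\prod_{j>c}(S_j\mid D_j). \]
  We claim that $f_c$ vanishes at $Z_{w_c}$. For $c=0$ this is the given relation. If $f_{c-1}$ vanishes at $Z_{w_{c-1}}$, then it vanishes at $Z_{w_c}$. By Lemma~\ref{lem:minor}, the factor $(S_c\mid D_c)$ vanishes there unless $S_c\preceq T_c$, and for a term of $f_{c-1}$ with $a_S\neq 0$ the minimality of $T$ then forces $S_c=T_c$. So $(T_c\mid D_c)f_c$ vanishes at $Z_{w_c}$. The first factor does not, by Lemma~\ref{lem:minor} again, and the claim follows. For $c=N$ we get $a_T=0$, a contradiction.
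\end{proof}

\subsection{Insertion of letters}

To build the words of Lemma~\ref{lem:nest} one column at a time, we must enlarge a word so that it sends $A$ to a prescribed set while raising other sets as little as possible. The next lemma does this. Its two formulas are modelled on Deodhar's maximal lifts in Bruhat order \cite{Deo87}.

\begin{lemma}\label{lem:insert}
  Let $w$ be a word, and let $A,C\subseteq[n]$ satisfy $|C|=|A|$ and $C\preceq A\cdot w$. There is a word $w'$ with the following properties.
  \begin{enumerate}[label=\textup{(\roman*)}]
  \item It is obtained from $w$ by inserting letters of $J(A)$, each placed either before all letters of $w$ or immediately after a smaller letter of $w$.
  \item $A\cdot w'=C$.
  \item If $P\subseteq A$, then $|P\cdot w'|_t=\min_{s\geq t}\bigl(|P\cdot w|_s+|C|_t-|C|_s\bigr)$ for all $t$.
  \item If $P\cap[m(A)]=A$, then $|P\cdot w'|_t=\min_{s\leq t}\bigl(|P\cdot w|_s+|C|_t-|C|_s\bigr)$ for all $t$.
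  \end{enumerate}
\end{lemma}

\begin{proof}
  Put $g=g(A)$ and $m=m(A)$. Any $S\preceq A$ of size $|A|$ satisfies $[g-1]\subseteq S\subseteq[m]$. By induction on the length of $w$, we construct $w'$ satisfying (i), (ii) and the implication
  \begin{equation}\label{e:keep}
    R\preceq P\cdot w\ \Longrightarrow\ R\preceq P\cdot w'
  \end{equation}
  in each of two situations: (I) $P\subseteq A$ and $R\subseteq C$; (II) $P\cap[m]=A$ and $R\supseteq C$.

  Suppose $w$ is empty. Starting from $S=A$, repeatedly choose $r\in S\setminus C$ and replace $S$ by $S\cdot r$. By Lemma~\ref{lem:action}(a) we retain $C\preceq S$. So no cell is deleted, each chosen letter lies in $J(A)$, and the process ends at $C$. Let $w'$ list the chosen letters. In (I), the set $R$ contains no letter of $w'$, and Lemma~\ref{lem:action}(a) gives \eqref{e:keep}. In (II), we have $P\cdot w'=C\cup(P\setminus A)$. For $t>m$ this gives $|R|_t\leq|P|_t=|P\cdot w'|_t$, while for $t\leq m$,
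  \[ |R|_t\leq|R|-|C\cap[t-1]|\leq|P|-|C\cap[t-1]|=|P\cdot w'|_t. \]

  Now let $w=vr$. For a set $R$, put $R^*=R$ if $r\notin R$. Otherwise obtain $R^*$ by replacing $r$ with the least integer $r'>r$ not in $R$. As in Lemma~\ref{lem:action}(b), this operation preserves inclusion. We also have
  \begin{equation}\label{e:star}
    R\preceq X\ \text{ and }\ r\notin X\quad\Longrightarrow\quad R\preceq R^*\preceq X.
  \end{equation}
  Indeed, if $r\in R$ then only the counts with $r<t\leq r'$ change, and for these
  \[ |X|_t\geq|X|_r-(t-r-1)\geq|R|_r-(t-r-1)=|R|_t+1=|R^*|_t. \]

  By \eqref{e:star}, $C^*\preceq A\cdot w\preceq A\cdot v$. Let $v'$ be the word constructed for $v$, $A$ and $C^*$. If $r\notin C$, put $w'=v'r$. If $r\in C$, put $w'=v'rr'$, where now $r'$ denotes the element of $C^*\setminus C$. In the latter case $g\leq r<r'\leq m$, because $[g-1]\subseteq C^*\subseteq[m]$ and $r\notin C^*$; moreover $C^*\cdot r'=C$. Thus (i) and (ii) hold.

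  Suppose $R\preceq P\cdot w$ in situation (I) or (II). Then $R^*\preceq P\cdot w\preceq P\cdot v$ by \eqref{e:star}, and $R^*$ is respectively a subset or a superset of $C^*$. Induction gives $R^*\preceq P\cdot v'$, and hence
  \[ R\preceq R^*\preceq P\cdot v'r. \]
  This proves \eqref{e:keep} if $r\notin C$, so assume $r\in C$. In (I) we have $r'\notin R$, and Lemma~\ref{lem:action}(a) applies. In (II), the set $R^*$ is obtained by replacing $r$ with some $r''\geq r'$, and it contains $[r+1,r'']$. So $R^*\cdot r'=(R\cup\{r''\})\setminus\{r'\}$, which gives $R\preceq R^*\cdot r'\preceq P\cdot w'$. This completes the construction.

  It remains to deduce (iii) and (iv). Put $X=P\cdot w$, and let $f(t)$ be the minimum in question. By Lemma~\ref{lem:action}, $P\cdot w'\preceq X$, and $P\cdot w'$ is a subset of $C$ in (iii) and a superset of $C$ in (iv). This gives $|P\cdot w'|_t\leq f(t)$. For the reverse inequality, put $\chi_t=|C|_t-|C|_{t+1}$. In (iii) we have $f(n+1)=0$ and
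  \[ f(t)=\min(|X|_t,\ f(t+1)+\chi_t), \qquad\text{so}\qquad 0\leq f(t)-f(t+1)\leq\chi_t. \]
  In (iv) we have $f(n+1)=0$ because $C\preceq A\cdot w\subseteq X$, and
  \[ f(t+1)=\min(|X|_{t+1},\ f(t)-\chi_t), \qquad\text{so}\qquad \chi_t\leq f(t)-f(t+1)\leq1. \]
  Therefore $f(t)=|R|_t$ for a set $R\preceq X$, with $R\subseteq C$ in (iii) and $R\supseteq C$ in (iv). Now apply \eqref{e:keep}.
\end{proof}

For example, take $D=(\{1,4,5\},\{4\},\{1,5\})$, which is weakly northwest. To send the first column to $\{1,2,4\}$ we use $w_1=53$. To send the second column to $\{3\}$ as well, the construction gives $w_2=534$. Since $\{1,5\}\cdot w_2=\{1,3\}$, the process can continue exactly when the target for the third column is $\{1,3\}$ or $\{1,2\}$.

%
\section{Straightening of minors}
%
\label{sec:straightening}

We now find algebraic counterparts to the formulas of Lemma~\ref{lem:insert}, and use them to prove that Kohnert diagrams index a spanning set. Throughout this section, $D$ and $T$ are fixed diagrams with the same column sizes.

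\subsection{Rank bounds}

Let $K$ be the fraction field of $\ZZ[Z]$. Let $v_1,\ldots,v_n\in K^n$ be the columns of $Z$, and let $W_P$ be the span of the $v_a$ with $a\in P$. Let $\Lambda$ be the exterior algebra of $(K^n)^*$, generated by the coordinate functions $\xi_1,\ldots,\xi_n$. Write $\xi_R$ for the increasing product of the $\xi_i$ with $i\in R$, and $\LZ$ for the $\ZZ$-span of the $\xi_R$.

Let $I_P\subseteq\Lambda$ be the ideal generated by the linear forms vanishing on $W_P$, with the convention $I_P^q=\Lambda$ for $q\leq0$. Adding an element $b$ to $P$ imposes at most one linear condition on these forms, so
\begin{equation}\label{e:ideals}
  I_P^{q+1}\subseteq I_{P\cup\{b\}}^{q}\subseteq I_P^q.
\end{equation}
Contraction with a vector of $W_P$ is an antiderivation that kills the generators of $I_P$. It therefore preserves every $I_P^q$.

For $A\subseteq[n]$, let $v_A$ be the increasing wedge product of the $v_a$ with $a\in A$, and let $\iota_A$ be contraction with $v_A$. Every contraction with a vector of $W_A$ kills the image of $\iota_A$. Hence
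\begin{equation}\label{e:full}
  \iota_A\theta\in I_A^{\,d-|A|}\qquad\text{for $\theta$ homogeneous of degree $d$}.
\end{equation}
For $F\subseteq[n]$ with $|F|\leq|A|$, contracting $v_A$ with $\xi_F$ gives an element of $\bigwedge^{|A|-|F|}W_A$. Let $\iota_{A,F}$ be contraction with this element, so that $\iota_{A,\varnothing}=\iota_A$. Explicitly,
\begin{equation}\label{e:explicit}
  \iota_{A,F}\,\xi_H=\sum_{\substack{Y\subseteq H\setminus F\\ |Y|=|A|-|F|}}\pm(F\cup Y\mid A)\,\xi_{H\setminus Y}.
\end{equation}
For $i\notin F$, the Leibniz rule gives $\iota_{A,F\cup\{i\}}\theta=\pm\iota_{A,F}(\xi_i\theta)\pm\xi_i\,\iota_{A,F}\theta$. Iterating, we obtain
\begin{equation}\label{e:exchange}
  \iota_{A,F}\,\theta=\sum_{H\subseteq F}\pm\,\xi_H\,\iota_A(\xi_{F\setminus H}\,\theta).
\end{equation}
This is a version of the classical exchange identity for minors; see \cite{DRS74}. The signs will not matter.

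Let $M_c$ be the $\ZZ$-span of the minors $(S\mid D_c)$. Define $\delta_0=1$ and $E_0=0$, and then
\[ \delta_c=\delta_{c-1}\,(T_c\mid D_c),\qquad E_c=E_{c-1}M_c+\sum_{S\succ T_c}\ZZ\,\delta_{c-1}\,(S\mid D_c), \]
where $S$ runs over sets of size $|D_c|$. Thus $\delta_N=\Delta_T$, and $E_N$ is the $\ZZ$-span of the products indexed by diagrams greater than $T$.

\begin{definition}
  For $P\subseteq[n]$, let $\rho_c(P,t)\in\ZZ\cup\{-\infty\}$ be the infimum of the integers $p$ such that
  \[ \delta_c\,\xi_X\in I_P^{\,|X|-p}+E_c\LZ\qquad\text{for all }X\subseteq[t,n]. \]
\end{definition}

Informally, $\rho_c(P,t)$ bounds the rank of the submatrix of $Z$ in rows $[t,n]$ and columns $P$, after we multiply by $\delta_c$ and discard greater terms.

\begin{lemma}\label{lem:rank}
  The following hold for any diagram $D$.
  \begin{enumerate}[label=\textup{(\alph*)}]
  \item $\rho_0(P,t)\leq|P|_t$ and $\rho_c(P,t)\leq\rho_{c-1}(P,t)$.
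  \item $\rho_c(P,t)\leq\rho_c(P\cup\{b\},t)\leq\rho_c(P,t)+1$.
  \item If $P\subseteq D_c$ and $s\geq t$, or if $P\supseteq D_c$ and $s\leq t$, then
  \[ \rho_c(P,t)\leq\rho_{c-1}(P,s)+|T_c|_t-|T_c|_s. \]
  \item If $\rho_{c-1}(D_c,t)<|T_c|_t$ for some $c$ and $t$, then $\Delta_T\in E_N$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (a), let $X\subseteq[t,n]$. The forms $\xi_i$ with $i\in X$ vanish on $v_a$ for $a<t$. So their span contains at least $|X|-|P|_t$ independent forms vanishing on $W_P$, which proves the first inequality. For the second, multiply by $(T_c\mid D_c)$. Part (b) follows from \eqref{e:ideals}.

  For (c), put $A=D_c$ and $C=T_c$. Fix $X\subseteq[t,n]$ and an integer $p\geq\rho_{c-1}(P,s)$. Let $Y$ be any subset of $C\cap[t-1]$, and put $F=C\setminus Y$. In the expansion \eqref{e:explicit} of $\iota_{A,F}\,\xi_{Y\cup X}$, one term is $\pm(C\mid A)\xi_X$. In every other term, some elements of $Y$ are replaced by elements of $X$, which are larger, so the row set of the minor is strictly greater than $C$. Therefore
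  \begin{equation}\label{e:lead}
    \delta_{c-1}\,\iota_{A,F}\,\xi_{Y\cup X}\equiv\pm\,\delta_c\,\xi_X\pmod{E_c\LZ}.
  \end{equation}

  Suppose $P\supseteq A$ and $s\leq t$. Take $Y=C\cap[s,t-1]$, of size $|C|_s-|C|_t$. By the choice of $p$,
  \[ \delta_{c-1}\,\xi_{Y\cup X}\in I_P^{\,|X|+|Y|-p}+E_{c-1}\LZ. \]
  The operator $\iota_{A,F}$ preserves the powers of $I_P$, since $W_A\subseteq W_P$, and it maps $\LZ$ into $M_c\LZ$. Applying it and using \eqref{e:lead} gives $\rho_c(P,t)\leq p-|Y|$, as required.

  Suppose $P\subseteq A$ and $s\geq t$. Take $Y=C\cap[t-1]$, so that $F=C\cap[t,n]$, and put $d=|C|_t-|C|_s$. By \eqref{e:exchange},
  \[ \iota_{A,F}\,\xi_{Y\cup X}=\sum_{H\subseteq F}\pm\,\xi_H\,\beta_H,\qquad\text{where}\quad\beta_H=\iota_A(\xi_{F\setminus H}\,\xi_{Y\cup X}). \]
  Each $\beta_H$ lies in $M_c\LZ$, and by \eqref{e:full} it also lies in $I_A^{\,|X|-|H|}\subseteq I_P^{\,|X|-|H|}$. At most $d$ elements of $H$ are less than $s$, so
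  \[ \delta_{c-1}\,\xi_H\in I_P^{\,|H|-d-p}+E_{c-1}\LZ. \]
  Hence $\delta_{c-1}\xi_H\beta_H\in I_P^{\,|X|-d-p}+E_c\LZ$ for every $H$. By \eqref{e:lead}, $\rho_c(P,t)\leq p+d$.

  For (d), take $X=T_c\cap[t,n]$ in the definition of $\rho_{c-1}(D_c,t)$ and multiply by the remaining factors of $\xi_{T_c}$. This gives $\delta_{c-1}\xi_{T_c}\in I_{D_c}+E_{c-1}\LZ$. Take the component of degree $|D_c|$ and evaluate it on $v_{D_c}$. The term from $I_{D_c}$ vanishes, so $\delta_c\in E_{c-1}M_c\subseteq E_c$. Multiplying by the remaining minors gives $\Delta_T\in E_N$.
\end{proof}

\subsection{Comparison with words}

Assume from now on that $D$ is weakly northwest. Call $P\subseteq[n]$ \newword{$c$-admissible} if it may follow each of $D_1,\ldots,D_c$. By Lemma~\ref{lem:follow}, $D_{c+1}$ is $c$-admissible. For $b\in[n]$, put
\[ U_c(b)=[b]\cap\bigcap_{j\leq c,\ b\in D_j}D_j. \]
If $P$ is $c$-admissible with $\max P=b$, then
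\begin{equation}\label{e:U}
  P\subseteq U_c(b).
\end{equation}
Indeed, if $j\leq c$ and $b\in D_j$, then either $[b]\subseteq D_j$, or $b\in J(D_j)$ and so $P\subseteq D_j$.

Let $w_0$ be the empty word. If $w_{c-1}$ is defined and $T_c\preceq D_c\cdot w_{c-1}$, let $w_c$ be given by Lemma~\ref{lem:insert} with $w=w_{c-1}$, $A=D_c$ and $C=T_c$. Our goal is to bound $\rho_c(P,t)$ by $|P\cdot w_c|_t$ for admissible $P$. The induction passes from $P$ to its union with a column, and the following lemma controls this step.

\begin{lemma}\label{lem:union}
  Suppose $w_c$ is defined, and put $A=D_c$ and $m=m(A)$. Let $P$ be $c$-admissible with $\max P>m$, and put $Q=A\cup(P\setminus[m])$. If $Q$ is not $(c-1)$-admissible, then every $t$-chain of $w_c$ whose first letter exceeds $m$ is a $t$-chain of $w_{c-1}$.
\end{lemma}

\begin{proof}
  Choose $j<c$ such that $Q$ may not follow $G=D_j$. Both $A$ and $P\setminus[m]$ may follow $G$. So one of these two sets meets $J(G)$, while the other contains $g(G)$ and misses $J(G)$. Every element of $A$ is less than every element of $P\setminus[m]$. It follows that $A$ contains $g(G)$ and misses $J(G)$, and that $P\setminus[m]$ contains some $y\in J(G)$. Since $m<y\leq m(G)$, we get $m=g(G)$.

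  We claim that every column $F=D_k$ with $j\leq k<c$ and $m(F)>m$ contains $[m-1]$. This is clear for $k=j$. Suppose that $k>j$ and $g(F)<m$. Then $m\in A\cap J(F)$, so $m\in F$ because $A$ may follow $F$. Now $m\notin G$ and $F$ may follow $G$, so $F$ misses $J(G)=[m+1,m(G)]$. Hence $y\notin F$ and $m(F)>m(G)$. Thus $y$ lies in $P\cap J(F)$ but not in $F$. This is impossible, since $P$ may follow $F$, and the claim is proved.

  Let $k$ be the largest index with $j\leq k<c$ and $m(D_k)>m$. Since $[m-1]\subseteq D_k$ and $w_k$ deletes no cell of $D_k$, the word $w_k$ has no letter less than $m$. The columns $D_{k+1},\ldots,D_c$ are contained in $[m]$. By Lemma~\ref{lem:insert}(i), every letter inserted for them is at most $m$, and it is placed at the front or immediately after a letter less than $m$. By induction, $w_c=u\,w_k$ for a word $u$ whose letters are at most $m$. A chain whose first letter exceeds $m$ therefore lies in $w_k$, which is a subword of $w_{c-1}$.
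\end{proof}

\begin{proposition}\label{prop:compare}
  Suppose $w_c$ is defined, and let $P$ be $c$-admissible.
  \begin{enumerate}[label=\textup{(\arabic*)}]
  \item If $(P,t)$ is tight for $w_c$ and $b=\max P$, then $\rho_c(U_c(b),t)\leq|P\cdot w_c|_t$.
  \item For every $t$, we have $\rho_c(P,t)\leq|P\cdot w_c|_t$.
  \end{enumerate}
\end{proposition}

\begin{proof}
  For a fixed $c$, statement (1) implies (2) by induction on $|P|$. The empty set is covered by Lemma~\ref{lem:rank}(a). If $(P,t)$ is tight, use (1), \eqref{e:U} and Lemma~\ref{lem:rank}(b). If it is not, then
  \[ \rho_c(P,t)\leq\rho_c(P^-,t)+1\leq|P^-\cdot w_c|_t+1=|P\cdot w_c|_t. \]

  We prove (1) by induction on $c$. If $b<t$, then the left side is at most $0$ by Lemma~\ref{lem:rank}(a). This settles $c=0$, since tightness for the empty word forces $b<t$. So let $c\geq1$ and $b\geq t$. Write
  \[ A=D_c,\quad C=T_c,\quad g=g(A),\quad m=m(A),\quad w=w_{c-1},\quad w'=w_c. \]
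  Put $U=U_c(b)$, which is contained in $U_{c-1}(b)$.

  First suppose $|P\cdot w'|_t=|P\cdot w|_t$. Then $|P^-\cdot w|_t\geq|P^-\cdot w'|_t=|P\cdot w|_t$, so $(P,t)$ is tight for $w$. The claim follows from the induction hypothesis and Lemma~\ref{lem:rank}(a),(b). We may therefore assume
  \begin{equation}\label{e:drop}
    |P\cdot w'|_t<|P\cdot w|_t.
  \end{equation}
  The inserted letters lie in $J(A)$, and letters greater than $b$ fix all subsets of $[b]$. So \eqref{e:drop} implies that $J(A)\neq\varnothing$ and $b>g$. In each of the next two cases we choose a $(c-1)$-admissible set $Q$ with maximum $b$ such that $(Q,t)$ is tight for $w'$ and $|Q\cdot w'|_t=|P\cdot w'|_t$.

  \textbf{Case A: $b\leq m$.} Here $b\in P\cap J(A)$, so $P\subseteq A$. In particular $b\in A$, and so $U\subseteq A$. Take $Q=P$.

  \textbf{Case B: $b>m$.} Take $Q=A\cup(P\setminus[m])$. The set $P\cap[m]$ is contained in $A$ or in $[g]$, and $[g]\preceq[g-1]\cup\{m\}\subseteq A$. Hence $P^-\preceq Q^-$. By Lemma~\ref{lem:tight}(b), $(Q,t)$ is tight for $w'$ and $|Q\cdot w'|_t=|P\cdot w'|_t$. By Lemma~\ref{lem:tight}(a), this number is the cost for $P$ of a $t$-chain of $w'$ whose first letter exceeds $m$. By \eqref{e:drop}, that chain does not occur in $w$. Lemma~\ref{lem:union} now shows that $Q$ is $(c-1)$-admissible. Since $b\notin A$, \eqref{e:U} gives $U=U_{c-1}(b)\supseteq Q\supseteq A$.

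  Lemma~\ref{lem:insert} applies to both $Q$ and $Q^-$, through (iii) in Case A and through (iv) in Case B. Choose $s$ attaining the minimum for $Q$, so that $s\geq t$ in Case A and $s\leq t$ in Case B. Then
  \[ |Q\cdot w|_s+|C|_t-|C|_s=|Q\cdot w'|_t=|Q^-\cdot w'|_t\leq|Q^-\cdot w|_s+|C|_t-|C|_s. \]
  So $(Q,s)$ is tight for $w$. The induction hypothesis and Lemma~\ref{lem:rank}(b) give $\rho_{c-1}(U,s)\leq|Q\cdot w|_s$. In both cases Lemma~\ref{lem:rank}(c) applies to $U$, and it yields
  \[ \rho_c(U,t)\leq|Q\cdot w|_s+|C|_t-|C|_s=|Q\cdot w'|_t=|P\cdot w'|_t. \qedhere \]
\end{proof}

\begin{theorem}\label{thm:span}
  Let $D$ be weakly northwest. If $T\notin\KD(D)$, then $\Delta_T$ is an integer combination of the $\Delta_S$ with $S>T$. Consequently, the $\Delta_T$ with $T\in\KD(D)$ span $\fSchur_D(\ZZ)$.
\end{theorem}

\begin{proof}
  If all of $w_1,\ldots,w_N$ were defined, Lemma~\ref{lem:nest} would give $T\in\KD(D)$. So there are $c$ and $t$ such that $w_{c-1}$ is defined and $|D_c\cdot w_{c-1}|_t<|T_c|_t$. Since $D_c$ is $(c-1)$-admissible, Proposition~\ref{prop:compare}(2) gives $\rho_{c-1}(D_c,t)<|T_c|_t$. By Lemma~\ref{lem:rank}(d), $\Delta_T\in E_N$. The last statement follows by downward induction on the finite poset of diagrams.
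\end{proof}

%
\section{The range of Kohnert's rule}
%
\label{sec:rule}

It remains to treat diagrams containing a forbidden pattern. Having done so, we state the main theorem and show that its conclusion cannot be recovered for all diagrams by changing the rule.

\subsection{Classification}

\begin{proposition}\label{prop:missing}
  If $D$ is not weakly northwest, then there is a diagram $T\notin\KD(D)$ such that, over every field, $\Delta_T$ is not in the span of the $\Delta_S$ with $S\neq T$.
\end{proposition}

\begin{proof}
  For $s<r$, let $D^{s,r}$ be obtained from $D$ by replacing $r$ with $s$ in every column that contains $r$ but not $s$. Say that $q$ columns change. Evaluate $Z$ at the identity matrix with an extra indeterminate entry $\tau$ in position $(s,r)$. The minor $(R\mid D_c)$ becomes $1$ if $R=D_c$, becomes $\pm\tau$ if $R=D^{s,r}_c\neq D_c$, and vanishes otherwise. So the coefficient of $\tau^q$ is a linear functional that equals $\pm1$ on the product indexed by $D^{s,r}$ and $0$ on all the others. It suffices to choose $s,r$ with $D^{s,r}\notin\KD(D)$.

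  Take an occurrence of a pattern in Fig.~\ref{fig:patterns}. Let $T=D^{i,j}$ for the first pattern and $T=D^{h,j}$ for the second. In both cases $T_l=D_l$. Since cells only rise, a sequence of Kohnert moves from $D$ to $T$ could make no move in column $l$.

  For the first pattern, the cell $(j,l)$ then prevents $(j,k)$ from ever moving, although $(j,k)\notin T$. For the second pattern, column $k$ has more cells above row $i$ in $T$ than in $D$. So some move in column $k$ starts from, or jumps over, position $(i,k)$, and that position is occupied at the time. The cell $(i,l)$ prevents it from ever being vacated, although $(i,k)\notin T$. In both cases $T\notin\KD(D)$.
\end{proof}

\begin{theorem}\label{thm:main}
  For every diagram $D$ and every field $\Bbbk$, the set $\{\Delta_T\mid T\in\KD(D)\}$ is linearly independent, and
  \[ \kohnert_D\leq\ch(\fSchur_D(\Bbbk)) \]
  coefficient by coefficient. Moreover, the following are equivalent:
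  \begin{enumerate}[label=\textup{(\arabic*)}]
  \item $D$ is weakly northwest;
  \item $\{\Delta_T\mid T\in\KD(D)\}$ is a basis of $\fSchur_D(\ZZ)$;
  \item $\kohnert_D=\ch(\fSchur_D(\Bbbk))$ for every field $\Bbbk$;
  \item $\kohnert_D=\ch(\fSchur_D(\Bbbk))$ for some field $\Bbbk$.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Independence is Theorem~\ref{thm:independent}. It gives the inequality because $\Delta_T$ has weight $x^{\wt(T)}$, and equality holds over $\Bbbk$ exactly when the set spans over $\Bbbk$. Theorem~\ref{thm:span} shows that (1) implies (2). A set that spans over $\ZZ$ spans over every field, so (2) implies (3), which implies (4). Proposition~\ref{prop:missing} shows that (4) implies (1).
\end{proof}

Restricting to \%-avoiding diagrams recovers Theorem~\ref{thm:AABE}, now over any field. Left-justified diagrams and Rothe diagrams are northwest, and their characters are the Demazure characters and the Schubert polynomials, respectively \cite{Dem74,KP04,Mag98b}. We obtain the following.

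\begin{corollary}
  Kohnert's rules for Demazure characters and for Schubert polynomials lift to bases of the corresponding flagged Schur modules, over $\ZZ$ and over every field.
\end{corollary}

\subsection{Dependence on the characteristic}

For weakly northwest diagrams, Theorem~\ref{thm:main} shows that the character does not depend on the field. Our last result shows that this fails for general diagrams. The source of the failure is torsion in a product of determinantal ideals, a phenomenon known in other settings \cite[Ch.~10]{BV88}. We use the classical fact that the projective plane over $\mathbb{F}_p$ is not realizable over $\mathbb{C}$: its points cannot be assigned vectors in $\mathbb{C}^3$ so that the dependent triples are exactly the collinear ones \cite[Ch.~6]{Oxl11}.

\begin{theorem}\label{thm:torsion}
  For every prime $p$, there is a diagram $D$ such that
  \[ \dim\fSchur_D(\mathbb{F}_p)<\dim\fSchur_D(\mathbb{Q}). \]
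\end{theorem}

\begin{proof}
  Let $\Pi$ be the set of points of the projective plane over $\mathbb{F}_p$, and put $d=|\Pi|+3$. Identify $\Pi$ with $[d+1,n]$, where $n=d+|\Pi|$. The submatrix $Y$ of $Z$ in rows $[d]$ and columns $\Pi$ is a generic matrix. For $A\subseteq\Pi$, let $\fa_A\subseteq\ZZ[Y]$ be the ideal generated by the maximal minors of $Y$ in columns $A$. We have
  \begin{equation}\label{e:sylvester}
    \fa_{A\cup B}\,\fa_{A\cap B}\subseteq\fa_A\,\fa_B.
  \end{equation}
  To see this, write $y_A$ for the wedge product of the columns of $Y$ indexed by $A$. Consider the map on tensor products of exterior powers that transfers $|B\setminus A|$ factors from the second term to the first in all possible ways, with signs. It is defined over $\ZZ$, and it sends $y_A\otimes y_B$ to $\pm y_{A\cup B}\otimes y_{A\cap B}$.

  Let $Y_0$ be an integer matrix whose first three rows lift homogeneous coordinates of the points of $\Pi$, and whose other rows form $p$ times the identity matrix. Let $\nu(A)$ be $|A|$ minus the rank of $A$ over $\mathbb{F}_p$. Every element of $\fa_A$ takes a value divisible by $p^{\nu(A)}$ at $Y_0$. Some maximal minor $\mu_A$ in columns $A$ takes a value of $p$-adic valuation exactly $\nu(A)$. To find it, choose a basis $B\subseteq A$, and use suitable top rows for $B$ together with the lower rows indexed by $A\setminus B$.

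  Let $\mathcal{L}$ be the set of collinear three-element subsets of $\Pi$. Join two of them if they share a point and lie on different lines. This graph is connected. Indeed, two triples on different lines have a common neighbor, found by joining a point of each other than the intersection of the lines, and two triples on the same line are both connected to any triple on another line. Fix a spanning tree. For each edge $e=\{A,B\}$ of the tree, put
  \[ C_e=(A\setminus B)\cup(B\setminus A),\qquad f_e=\mu_{A\cup B}\,\mu_{A\setminus B}\,\mu_{B\setminus A}. \]
  Then $\nu(A)=\nu(C_e)=1$, and $f_e(Y_0)$ has valuation $2$. By \eqref{e:sylvester}, $f_e$ lies in both $\fa_A\fa_{C_e}$ and $\fa_B\fa_{C_e}$. Put
  \[ f=\prod_e f_e,\qquad \fb=\prod_{A\in\mathcal{L}}\fa_A\ \prod_e\fa_{C_e}. \]
  Root the tree at any $A\in\mathcal{L}$, and assign each edge to its endpoint farther from the root. This shows that $f\,\fa_A\subseteq\fb$.

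  Let $u$ be the product, over all noncollinear triples, of the corresponding minors in the first three rows of $Y$. Then $u(Y_0)$ is prime to $p$. Since the plane is not realizable over $\mathbb{C}$, the polynomial $u$ vanishes on the complex zero set of $\sum_{A\in\mathcal{L}}\fa_A$. By the Nullstellensatz, this ideal contains $Mu^k$ for some positive integers $M$ and $k$. So $F=u^kf$ satisfies $MF\in\fb$. On the other hand, $F(Y_0)$ has valuation $2|\mathcal{L}|-2$, while every element of $\fb$ takes a value divisible by $p^{2|\mathcal{L}|-1}$ at $Y_0$. Therefore the class of $F$ in $\ZZ[Y]/\fb$ has finite order divisible by $p$.

  The polynomial $F$ is homogeneous in each column of $Y$. Let $D$ have as columns the sets $A\in\mathcal{L}$, the sets $C_e$, and enough one-element columns that the length of each row $a\in\Pi$ equals the degree of $F$ in column $a$. This is possible because $MF$ is a nonzero element of $\fb$. The component of $\fb$ in this multidegree is spanned by the $\Delta_T$ with $T$ contained in the first $d$ rows. By the weight grading, it equals $\fSchur_D(\ZZ)\cap\ZZ[Y]$. Hence $\ZZ[Z]/\fSchur_D(\ZZ)$ has $p$-torsion. The integer matrix of coefficients of the products $\Delta_T$ therefore has smaller rank over $\mathbb{F}_p$ than over $\mathbb{Q}$.
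\end{proof}

In particular, no rule whose only input is the diagram can compute the characters of all flagged Schur modules over all fields.

\end{document}
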